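\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\te}{\theta}
\newcommand{\vp}{\varphi}
\newcommand{\La}{\Lambda}
\newcommand{\pd}{\partial}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\DD}{\mathbb D}
\newcommand{\BB}{\mathbb B}
\newcommand{\es}{\mathbb S^1_\ell}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
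\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\renewcommand\leq\leqslant
\renewcommand\geq\geqslant

\begin{document}

\title[Prescribed dynamics inside knotted invariant tori]{Beltrami fields with prescribed dynamics\\ inside knotted invariant tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, given finitely many knotted and linked tubes and an area-preserving diffeomorphism of the disk for each of them, there is a Beltrami field on~$\RR^3$ with sharp decay that has a diffeomorphic image of the tubes as invariant solid tori, and whose first return maps are arbitrarily close to the given maps. In particular, invariant tori of any topology can enclose horseshoes together with an almost full measure set of invariant tori. The approximation cannot be removed: there is an analytic area-preserving diffeomorphism of the disk that is not a return map of any Beltrami field on~$\RR^3$. We also construct, in a bounded toroidal domain of any knot type, a Beltrami field that is ergodic and has positive metric entropy.
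\end{abstract}
\maketitle

\section{Introduction}

A Beltrami field is a solution of the equation
\[
\curl u=\la u
\]
for a constant $\la\neq0$. Such a field is divergence-free and solves the stationary Euler equations with pressure $-\frac12|u|^2$. Arnold proved that, under mild hypotheses, an analytic steady flow is integrable unless its velocity and vorticity are everywhere collinear. He suggested that Beltrami fields, by contrast, should have trajectories as intricate as those of celestial mechanics~\cite{Ar65,Ar66}. This picture has a topological side, the existence of knotted invariant tori, and a dynamical one, the existence of chaotic motions trapped inside them.

The topological side was settled by Enciso and Peralta-Salas~\cite{Annals,Acta}. Enciso, Luque and Peralta-Salas then obtained hyperbolic orbits inside the tori. In the statement, a toroidal domain is the interior of a smoothly embedded solid torus, and structural stability means persistence under smoothly small divergence-free perturbations.

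\begin{theorem}[\cite{ELP}]\label{T.ELP}
Let $\cT_1,\dots,\cT_N\subset\RR^3$ be toroidal domains with pairwise disjoint closures, and fix $\la\neq0$, an integer~$M$ and $\de>0$. There are a diffeomorphism~$\Phi$ of~$\RR^3$ and a solution of $\curl u=\la u$ on~$\RR^3$, with $|u(x)|\leq C/(1+|x|)$, for which the tori $\pd\Phi(\cT_k)$ are invariant, quasiperiodic and structurally stable. Each $\Phi(\cT_k)$ contains $M$ mutually isotopic hyperbolic periodic orbits that are cables of its core, and invariant tori fill a fraction greater than $1-\de$ of its volume.
\end{theorem}

The fields in~\cite{ELP} are nearly integrable, so any splitting of separatrices is expected to be exponentially small, and the existence of transverse homoclinic orbits in these tubes was left open. Chaotic Beltrami fields on~$\RR^3$ were later found by other means. Enciso, Peralta-Salas and Romaniega~\cite{EPR} proved that a random Beltrami field has both horseshoes and knotted invariant tori, with no control on their relative position. Berger, Florio and Peralta-Salas~\cite{BFP} constructed fields with homoclinic tangencies and deduced that there are fields whose renormalized iterations are dense among the area-preserving maps of the disk. This yields horseshoes inside invariant tori, but these tori come from a renormalization and their knot and link type is not prescribed.

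Our goal is to prescribe the topology of the tubes and the dynamics inside them simultaneously. Let $\DD_\rho\subset\RR^2$ be the closed disk of radius~$\rho$, let $\DD:=\DD_1$, and let $\Diff(\DD)$ be the group of smooth diffeomorphisms of~$\DD$ that preserve orientation and area. We say that a toroidal domain~$\cT$ is a \emph{vortex tube of~$u$ with return map $P:\cD\to\cD$} if $\pd\cT$ is invariant and there is a meridian disk of~$\overline\cT$, transverse to~$u$ and met by all the trajectories in~$\overline\cT$, that can be parametrized by a closed disk $\cD\subset\RR^2$ so that the first return map is~$P$.

\begin{theorem}\label{T.main}
Let $\cT_1,\dots,\cT_N\subset\RR^3$ be toroidal domains with pairwise disjoint closures and let $F_1,\dots,F_N\in\Diff(\DD)$. Fix $\la\neq0$, an integer~$r$ and $\de>0$. There are a diffeomorphism~$\Phi$ of~$\RR^3$ and a solution of $\curl u=\la u$ on~$\RR^3$, with $|u(x)|\leq C/(1+|x|)$, such that each $\Phi(\cT_k)$ is a vortex tube with an area-preserving return map $P_k:\cD_k\to\cD_k$, where
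\[
\DD\subset\cD_k\subset\DD_{1+\de}\,,\qquad \|P_k-F_k\|_{C^r(\DD)}<\de\,.
\]
The tori $\pd\Phi(\cT_k)$ are quasiperiodic and structurally stable.
\end{theorem}

No iteration or renormalization is involved: $P_k$ describes one turn around the whole tube. The proof also controls the trajectories along that turn, and this gives both sides of Arnold's picture at once. By a closed braid in~$\cT_k$ we mean a link transverse to the disks of some identification of $\overline{\cT_k}$ with $\mathbb S^1\times\DD$.

\begin{corollary}\label{C.main}
Let $\cT_k$, $\la$, $M$ and~$\de$ be as in Theorem~\ref{T.ELP}, and let $b_k\subset\cT_k$ be any closed braids. There are $\Phi$ and~$u$ as in Theorem~\ref{T.main} such that, in each tube $\Phi(\cT_k)$:
\begin{enumerate}
\item There is a horseshoe, and hence there are transverse homoclinic orbits and infinitely many hyperbolic periodic orbits. The topological entropy of the return map is greater than~$M$.
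\item There is a set of hyperbolic periodic orbits isotopic to $\Phi(b_k)$ in the tube.
\item Invariant tori isotopic to the boundary fill a fraction greater than $1-\de$ of the volume.
\end{enumerate}
\end{corollary}

Taking $M$ parallel cables as~$b_k$, one recovers Theorem~\ref{T.ELP}.

Since Beltrami fields are analytic, the strongest conceivable form of Theorem~\ref{T.main} would say that every analytic map is realized exactly. Whether this is so is asked in~\cite[Section~2]{BFP}. If the metric may be deformed, exact realization is possible for every map that is the identity near the boundary~\cite{CMPP}. We show that it fails in Euclidean space, even in a very weak sense. Let us say that $F\in\Diff(\DD)$ is \emph{realized} by~$u$ if there are a $C^1$ embedding $h:\DD\to\RR^3$ transverse to~$u$ and a continuous function $t:\DD\to(0,\infty)$ such that the flow of~$u$ takes $h(y)$ to $h(F(y))$ in time~$t(y)$. This allows for iterated returns and renormalizations.

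\begin{theorem}\label{T.no}
There is a real-analytic $F\in\Diff(\DD)$ that is not realized by any Beltrami field on~$\RR^3$, whatever its eigenvalue and its growth at infinity.
\end{theorem}

The main property that does not pass to approximations is the positivity of the metric entropy. The construction of a Euclidean Beltrami field with positive metric entropy is also posed as an open problem in~\cite{BFP}. We solve it for fields defined in a tube.

\begin{theorem}\label{T.erg}
For every knot type and every $\la\neq0$ there are a toroidal domain $\cT\subset\RR^3$ of that knot type, with analytic boundary, and a nonvanishing solution of $\curl u=\la u$ in~$\overline\cT$, tangent to~$\pd\cT$, whose flow is ergodic with respect to the volume and has a positive Lyapunov exponent almost everywhere.
\end{theorem}

We do not know whether a field of this kind can be defined on all of~$\RR^3$, so the problem in~\cite{BFP} remains open for entire fields. The obstacle is that our torus $\pd\cT$ is made of separatrices, which a global approximation may split.

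Let us describe the proofs. In a tube of thickness~$\ep$, and after rescaling the cross section, the transverse motion of a Beltrami field is governed, as $\ep\to0$, by a fixed linear term plus the gradient of a harmonic function. This function may depend on the longitudinal variable in an arbitrary way and need not be small. Harmonic Hamiltonians are very special, but their Poisson brackets span all polynomials, so by making them oscillate we can approximate any Hamiltonian isotopy. Separatrices never have to be computed, because the chaos is already present in the limit system. Theorem~\ref{T.no} comes from counting parameters: to a given precision, entire Beltrami fields have fewer degrees of freedom than the multipliers of an analytic horseshoe. For Theorem~\ref{T.erg} we use the shape of the tube as a control, so that the boundary is invariant by construction, and we approximate a map whose hyperbolicity survives under fifteen scalar conditions.

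Several ideas are borrowed. The Cauchy problem and the global approximation theorem for Beltrami fields are those of~\cite{Annals,Acta}. Generating brackets by fast oscillations is a standard device in control theory~\cite{KJ}; related approximation schemes appear in~\cite{AL,Tu}, and potential flows are used to steer fluid domains in~\cite{GH}. The dependence of boundary return maps of harmonic fields on the domain is studied in~\cite{Ro}. The counting argument is in the tradition of~\cite{KT}. Our ergodic model combines Katok's slowdown~\cite{Ka} with the blow-up used by Berger and Turaev~\cite{BT}, and its stability under finitely many conditions follows ideas of Gerber~\cite{Ge} and Lewowicz and Lima de S\'a~\cite{LL}.

The paper is organized as follows. Section~\ref{S.thin} computes the thin-tube limit and Section~\ref{S.control} determines the return maps of the limit system. Theorem~\ref{T.main} and Corollary~\ref{C.main} are proved in Section~\ref{S.proof}, Theorem~\ref{T.no} in Section~\ref{S.no} and Theorem~\ref{T.erg} in Section~\ref{S.erg}. Section~\ref{S.torus} transfers the main theorem to the flat torus.

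\section{Beltrami fields near a closed curve}\label{S.thin}

\subsection{Coordinates}
Let $\ga:\es\to\RR^3$, with $\es:=\RR/\ell\ZZ$, be an embedded curve parametrized by arc length. Take a positively oriented periodic orthonormal frame $(e_0,e_1,e_2)$ with $e_0=\ga'$, and set $\ka_j:=e_0'\cdot e_j$ and $\tau:=e_1'\cdot e_2$. We write the points near~$\ga$ as
\[
\ga(\al)+Y_1e_1(\al)+Y_2e_2(\al)\,.
\]
The trajectories of a field $v=v_0e_0+v_1e_1+v_2e_2$ are then given by
\begin{equation}\label{traj}
\dot\al=\frac{v_0}{1-\ka\cdot Y}\,,\qquad \dot Y=v_\perp-\dot\al\,\tau\, Y^\perp\,,
\end{equation}
where $v_\perp:=(v_1,v_2)$ and $Y^\perp:=(-Y_2,Y_1)$. We will use the rescaled variable $y:=Y/\ep$ and write $z:=y_1+iy_2$. The symbol $\cO(\ep^j)$ denotes a function of $(\al,y)$ whose $C^k$ norm on each compact set is at most $C\ep^j$, for every~$k$.

A \emph{multipole potential} is a function of the form
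\[
p(\al,y)=\Real\sum_{n=1}^{n_0}c_n(\al)\,z^n\,,
\]
with smooth $\ell$-periodic complex coefficients. The gradient $\nabla p$ is always taken in~$y$.

\subsection{Local and global solutions}
We need two results of Enciso and Peralta-Salas.

\begin{theorem}[{\cite[Theorem 3.1]{Annals}}]\label{T.CK}
Let $\Sigma\subset\RR^3$ be an embedded oriented analytic surface and let $w$ be an analytic field tangent to~$\Sigma$ whose dual $1$-form on~$\Sigma$ is closed. There is an analytic solution of $\curl v=\la v$ in a neighborhood of~$\Sigma$ with $v|_\Sigma=w$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 8.3]{Acta}}]\label{T.Runge}
Let $K\subset\RR^3$ be a compact set with connected complement. A solution of $\curl v=\la v$ in a neighborhood of~$K$, with $\la\neq0$, can be approximated in any norm $C^k(K)$ by solutions on~$\RR^3$ that are bounded by $C/(1+|x|)$.
\end{theorem}

\subsection{The thin-tube limit}
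In this subsection the curve and the frame are analytic, and $\la\neq0$ is fixed.

\begin{lemma}\label{L.multi}
For any $n\geq1$ and any analytic $c:\es\to\CC$ there is a solution of $\curl v=\la v$ in a neighborhood of~$\ga$ such that
\[
v_0=O(|Y|^n)\,,\qquad v_\perp=\nabla_Y\Real\big[c(\al)(Y_1+iY_2)^n\big]+O(|Y|^n)\,.
\]
\end{lemma}

\begin{proof}
By linearity it suffices to take $c=a(\al)e^{-in\te}$, with $a$ real and $\te\in\{0,\frac\pi{2n}\}$. Consider the strip $\Sigma:=\{Y=t(\cos\te,\sin\te):|t|<t_0\}$, and let $v$ be given by Theorem~\ref{T.CK} when $w$ is the surface gradient of $a(\al)t^n$. The coordinates $(\al,t)$ are orthogonal on~$\Sigma$, so
\begin{equation}\label{data}
v|_\Sigma=n\,a(\al)\,t^{n-1}(\cos\te\,e_1+\sin\te\,e_2)+O(t^n)\,.
\end{equation}
Suppose that $v=O(|Y|^m)$ and let $(V_0,V_1,V_2)$ be the homogeneous part of degree~$m$ in~$Y$ of its components. Differentiation along~$e_0$ does not lower the order of vanishing in~$Y$. Hence the terms of degree $m-1$ of the equations $\Div v=0$ and $\curl v=\la v$ read
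\[
\pd_1V_1+\pd_2V_2=0\,,\qquad \pd_1V_2-\pd_2V_1=0\,,\qquad \nabla_YV_0=0\,.
\]
Thus $V_0$ does not depend on~$Y$, and $V_1-iV_2$ is a function of~$\al$ times $(Y_1+iY_2)^m$. In particular, $V$ is determined by its restriction to~$\Sigma$. Starting from $m=0$ and using~\eqref{data}, we find that $V=0$ for $m<n-1$, and that for $m=n-1$ it is the field in the statement.
\end{proof}

\begin{proposition}\label{P.limit}
There is a smooth periodic family of traceless matrices $L(\al)$ with the following property. For each multipole potential~$p$ with analytic coefficients there are solutions $v^\ep$ of $\curl v^\ep=\la v^\ep$, defined in a fixed neighborhood of~$\ga$, such that $v^\ep_0=1+\cO(\ep)$ and whose trajectories satisfy
\begin{equation}\label{limit}
\dot\al=1+\cO(\ep)\,,\qquad \dot y=L(\al)y+\nabla p(\al,y)+\cO(\ep)\,.
\end{equation}
\end{proposition}

\begin{proof}
Apply Theorem~\ref{T.CK} on the strip $\{Y_2=0\}$ to the field dual to the closed form~$d\al$. We obtain a solution $v^{(0)}$ that equals~$e_0$ on~$\ga$. Define
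\[
L(\al)y:=D_Yv^{(0)}_\perp(\al,0)\,y-\tau(\al)\,y^\perp\,.
\]
On~$\ga$ one has $0=\Div v^{(0)}=\operatorname{tr}D_Yv^{(0)}_\perp+e_0\cdot e_0'$, so $L$ is traceless. Let $v^{(n)}$ be the field of Lemma~\ref{L.multi} associated with the coefficient~$c_n$ of~$p$, and set
\[
v^\ep:=v^{(0)}+\sum_{n=1}^{n_0}\ep^{2-n}v^{(n)}\,.
\]
At $Y=\ep y$, the sum has longitudinal component $\cO(\ep^2)$ and transverse component $\ep\nabla p+\cO(\ep^2)$. The claim follows from~\eqref{traj}.
\end{proof}

\section{The return maps of the limit system}\label{S.control}

For a function $H(\al,y)$ we write $X_H:=(\pd_2H,-\pd_1H)$. The next proposition says that the limit system in~\eqref{limit} can follow any Hamiltonian isotopy. Its second part will only be needed in Section~\ref{S.erg}.

\begin{proposition}\label{P.control}
Let $L(\al)$ be a smooth periodic family of traceless matrices. Let $H$ be a smooth function on $\es\times\RR^2$ supported in $\es\times\DD_2$, and let $G_\al$ be its flow. For any~$r$ and any $\de>0$ there is a multipole potential~$p$ such that the flow $\phi_\al$ of
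\[
\frac{dy}{d\al}=L(\al)y+\nabla p(\al,y)
\]
satisfies $\|\phi_\al-G_\al\|_{C^r(\DD_2)}<\de$ for $0\leq\al\leq\ell$.

Suppose, moreover, that $L=0$ and that $H$ depends affinely on a parameter~$s$ in a closed ball and vanishes for $\al$ outside a compact subset of $(0,\ell/2)$. Then $p$ can be taken with these same two properties, and so that the estimate holds for all~$s$.
\end{proposition}

\begin{proof}
The Poisson bracket satisfies
\[
\{z^{m+1},\bar z^{\,n+1}\}=-2i(m+1)(n+1)\,z^m\bar z^{\,n}\,.
\]
Taking real and imaginary parts, we see that every real polynomial is a linear combination of brackets of real harmonic polynomials. The Hamiltonian field of a harmonic polynomial is the gradient of another one. Since $X_H-Ly$ is Hamiltonian, the Weierstrass theorem shows that $X_H$ can be approximated in $C^r(\DD_3)$, uniformly in~$\al$, by fields of the form
\[
\overline X=L(\al)y+\sum_{j=1}^Ja_j(\al)\,[A_j,B_j]\,.
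\]
Here $A_j$ and $B_j$ are gradients of harmonic polynomials, $[A,B]:=DB\,A-DA\,B$, and the functions $a_j$ are smooth and periodic. It is therefore enough to approximate the flow of~$\overline X$.

Take a smooth periodic function $\beta(\al)$ equal to~$1$ on the supports of the~$a_j$, and set
\[
W(\al,\vartheta,y):=\sum_{j=1}^J\big(a_j\cos(j\vartheta)\,A_j+2j\beta\sin(j\vartheta)\,B_j\big)\,.
\]
For $\om\in\frac{2\pi}\ell\mathbb N$, the field $\om^{1/2}W(\al,\om\al,y)$ is the gradient of a multipole potential~$p$. Let
\[
W_1:=\sum_{j=1}^J\Big(\frac{a_j}j\sin(j\vartheta)\,A_j-2\beta\cos(j\vartheta)\,B_j\Big)\,,
\]
so that $\pd_\vartheta W_1=W$. The average in~$\vartheta$ of $D_yW\,W_1$ is $\sum_ja_j[A_j,B_j]$. Hence there is a $\vartheta$-periodic field~$W_2$ with
\[
\pd_\vartheta W_2=D_yW\,W_1-\sum_{j=1}^Ja_j[A_j,B_j]\,.
\]
The substitution
\[
y=\eta+\om^{-1/2}W_1(\al,\om\al,\eta)+\om^{-1}W_2(\al,\om\al,\eta)
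\]
transforms the equation $dy/d\al=Ly+\om^{1/2}W$ into
\[
\frac{d\eta}{d\al}=\overline X(\al,\eta)+O(\om^{-1/2})\,.
\]
Both this error and $y-\eta$ are $O(\om^{-1/2})$ in $C^r(\DD_3)$, uniformly in~$\al$. By Gronwall's inequality, $\phi_\al$ converges in $C^r(\DD_2)$ to the flow of~$\overline X$ as $\om\to\infty$, uniformly on $[0,\ell]$.

For the last assertion, perform the polynomial approximation with a linear operator acting on the variable~$y$, such as convolution with a polynomial kernel. The $a_j$ are then affine in~$s$ and supported in $(0,\ell/2)$, and we can take $\beta$ independent of~$s$ and supported in the same interval.
\end{proof}

\section{Proof of the main theorem}\label{S.proof}

The proof has four steps. We can assume that $\de<\frac12$ and that $r$ is as large as the KAM theorem requires.

\subsubsection*{Step 1: The model}
Choose analytic core curves $\ga_k\subset\cT_k$ with analytic frames. For small~$\ep$, the uniqueness of tubular neighborhoods gives an ambient isotopy that takes the domains $\cT_k$ onto round tubes of thickness of order~$\ep$ around these curves. We drop the index~$k$ when we deal with a single tube.

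The group $\Diff(\DD)$ is connected by smooth paths, by the theorems of Smale and Moser~\cite{Sm,Mo65}. Hence $F$ is the time-$\ell$ map of a Hamiltonian on $\es\times\DD$ that vanishes on the boundary. Extend it to a smooth function supported in $\{|y|<1+\de/4\}$. Add to it a function of~$|y|$ supported in $\{1+\de/4<|y|<2\}$ whose time-$\ell$ map has nonzero twist and the golden mean as rotation number on the circle of radius $\rho_0:=1+\de/2$. Let $H$ be the sum and $G_\al$ its flow. Then $G_\ell|_\DD=F$, and $G_\al$ preserves $\DD_{\rho_0}$ for all~$\al$.

\subsubsection*{Step 2: The Beltrami field}
Fix $\de'>0$, and apply Proposition~\ref{P.control} to~$H$ and to the matrices~$L$ of Proposition~\ref{P.limit}. The estimate that we obtain is an open condition on the coefficients of~$p$, so we can take them to be analytic. Now choose $\ep$ small and consider the fields $v^\ep$ of Proposition~\ref{P.limit}, one near each curve. A union of disjoint closed tubular neighborhoods of the curves has connected complement. By Theorem~\ref{T.Runge}, there is a solution~$u$ on~$\RR^3$ with the required decay that differs from each $v^\ep$ by less than~$\ep^2$ in the $C^{r+1}$ norm of such a neighborhood.

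The trajectories of~$u$ then satisfy~\eqref{limit}, with errors of order~$\ep$ in $C^r(\es\times\DD_3)$. Let $\phi^u_\al$ be the map from the section $\{\al=0\}$ to the section at~$\al$ that they define. If $\ep$ is small enough,
\begin{equation}\label{close}
\|\phi^u_\al-G_\al\|_{C^r(\DD_2)}<\de'\quad\text{for }0\leq\al\leq\ell\,,
\end{equation}
and both $\dot\al$ and $u_0$ are $\de'$-close to~$1$ in the $C^r$ norm.

\subsubsection*{Step 3: The invariant torus}
The map $\phi^u_\ell$ preserves the flux form, which is a constant multiple of $u_0(0,y)\,dy$. The change of variables
\[
g(y):=\Big(\int_0^{y_1}u_0(0,t,y_2)\,dt,\;y_2\Big)
\]
takes $u_0(0,y)\,dy$ to the Lebesgue measure and is $C^r$-close to the identity. Therefore $P:=g\circ\phi^u_\ell\circ g^{-1}$ is area-preserving on $\DD_{3/2}$ and tends to $G_\ell$ in~$C^r$ as $\de'\to0$.

By Moser's twist theorem~\cite{Mo62,He}, for small~$\de'$ the map $P$ has a smooth invariant circle, $C^1$-close to $\pd\DD_{\rho_0}$, on which it is smoothly conjugate to the golden rotation. This circle bounds an invariant disk~$\cD$ with $\DD\subset\cD\subset\DD_{1+\de}$. The trajectories through this disk sweep out a solid torus with cross sections $\phi^u_\al(g^{-1}\cD)$. By~\eqref{close}, these are $C^1$-close to $\DD_{\rho_0}$, so the solid torus is isotopic to the round tube inside $\{|y|<2\}$. Composing with the isotopy of Step~1, we get~$\Phi$.

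The flow on the boundary is quasiperiodic because its return map is smoothly conjugate to a Diophantine rotation. If $u$ undergoes a small divergence-free perturbation, the twist theorem applies in the same way to the new return map, which gives structural stability. (For this rotation number, smallness in $C^{3,\beta}$ suffices~\cite{He}.) This proves Theorem~\ref{T.main}.

\subsubsection*{Step 4: Proof of Corollary~\ref{C.main}}
The isotopy of Step~1 can be chosen to take the meridian disks that define~$b_k$ to the normal disks of~$\ga_k$. After a radial compression, the braid becomes a closed braid~$b$ in $\es\times\DD_{\eta/2}$, where $\eta>0$ is as small as we wish. We apply Steps~2 and~3 to a Hamiltonian~$H$ that is the sum of three terms with disjoint supports.

The first term is supported near~$b$. Around each strand $y=b(\al)$ it generates the equation
\[
\frac{dy}{d\al}=b'(\al)+\operatorname{diag}(1,-1)\,\big(y-b(\al)\big)\,,
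\]
so the components of~$b$ are hyperbolic periodic orbits. The second term is supported in the product of~$\es$ with a small disk in $\{\eta/2<|y|<\eta\}$, and its time-$\ell$ map has a horseshoe with more than $e^M$ symbols. The third term is a function of~$|y|$, supported in $\{\eta<|y|<2\}$, with nonzero twist on $\{2\eta\leq|y|\leq\rho_0\}$ and the golden rotation number at $|y|=\rho_0$. We take $\rho_0$ slightly larger than~$1$.

The horseshoe and the hyperbolic orbits persist for small~$\de'$, and by~\eqref{close} the latter form a braid isotopic to~$b$. By the KAM theorem~\cite{Po}, the area of the part of $\cD\cap\{|y|\geq2\eta\}$ that is not covered by invariant circles surrounding $\DD_\eta$ tends to zero with~$\de'$. The volume swept out in one turn by a subset of the section is the integral of the return time against the flux form, and the return time is $\ell+O(\de')$. Hence the invariant tori fill a fraction at least $1-4\eta^2-o(1)$ of the tube as $\de'\to0$, and the corollary follows.\qed

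\section{An analytic map that is not a return map}\label{S.no}

In this section we prove Theorem~\ref{T.no}, by showing that the realized maps are meager in a Baire space of analytic maps. After a dilation, and the change $x\mapsto-x$ if $\la<0$, we can assume that $\la=1$.

\subsection{The space of maps and the invariants}
Take a Hamiltonian with compact support in the open unit disk whose time-one map has a horseshoe conjugate to the full shift on the symbols $\{0,1,2\}$. Approximating it by the product of $1-y_1^2-y_2^2$ and a polynomial, we obtain an analytic map $F_0\in\Diff(\DD)$ with such a horseshoe. It is bounded and holomorphic on a neighborhood $V\subset\CC^2$ of~$\DD$.

Let $\cX$ be the set of holomorphic maps $F:V\to\CC^2$ that restrict to elements of $\Diff(\DD)$ and satisfy $\sup_V|F-F_0|<\eta_0$. For small~$\eta_0$, this is an open subset of a complete metric space, with the uniform distance. Each $F\in\cX$ has a horseshoe~$\La_F$ in the open disk, whose coding is bi-H\"older and depends continuously on~$F$. For a finite word~$w$ of length~$|w|$, let $\mu_w(F)$ be the logarithm of the modulus of the unstable multiplier of the periodic orbit with itinerary~$w$. This number is invariant under $C^1$ conjugacies.

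We will use the following standard fact about a compact hyperbolic set of saddle type of a smooth surface map~$f$ (see~\cite[Chapter~18]{KH} for the underlying theory). If $g$ is $C^2$-close to~$f$ near this set, each periodic orbit of period~$n$ in it is closely shadowed by a unique periodic orbit of~$g$, its continuation. For two such maps, the logarithms of the multipliers of the continuations satisfy
\begin{equation}\label{Lip}
|\mu(g)-\mu(g')|\leq Cn\,\|g-g'\|_{C^1}\,,
\end{equation}
with $C$ independent of the orbit. Indeed, the linearized equation for the orbit has a uniformly bounded inverse, so its points move by $O(\|g-g'\|_{C^0})$. The unstable directions are obtained from uniform contractions, so they move by $O(\|g-g'\|_{C^1})$.

\subsection{Analytic maps have many independent multipliers}

\begin{lemma}\label{L.many}
For each $F\in\cX$ there is an integer $j=j(F)$ with the following property. For all large~$d$, the ball of radius $e^{-d}$ around~$F$ in~$\cX$ contains at least $e^{d^3/2}$ maps such that any two of them, $F'$ and $F''$, satisfy
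\[
\max_{|w|\leq jd}|\mu_w(F')-\mu_w(F'')|\geq e^{-jd}\,.
\]
\end{lemma}

\begin{proof}
Constants may depend on~$F$, but not on~$d$. Let $E\subset\La_F$ be the compact set of points whose itinerary has the symbol~$2$ at position zero and nowhere else.

We first claim that $E$ is not pluripolar in~$\CC^2$. Suppose that a plurisubharmonic function~$f$ on~$\CC^2$ equals $-\infty$ on~$E$. The local unstable manifold of a point of~$E$ is an analytic arc that meets~$E$ in a set of positive Hausdorff dimension, because the future symbols can be chosen freely in $\{0,1\}$. Such a set is not polar in the complexified arc, so $f=-\infty$ on the whole arc. Near a point of~$E$, and in suitable linear coordinates, these arcs are graphs over a common interval~$I$. Arcs whose pasts first differ at position $-n$ are at distance at least $ce^{-Cn}$. Therefore each vertical line over~$I$ meets their union in a set of positive dimension, and $f=-\infty$ on $I\times\CC$. This forces $f\equiv-\infty$, and proves the claim.

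Let $\BB\subset\CC^2$ be a ball that contains the $1$-neighborhood of $F(V)$. By the Bernstein--Walsh--Siciak inequality for nonpluripolar compact sets~\cite[Chapter~5]{Kl}, every polynomial~$q$ of degree at most~$d$ satisfies $\sup_\BB|q|\leq e^{Cd}\sup_E|q|$. Let $E_n$ be the set of $n$-periodic points of~$\La_F$ whose itinerary has the symbol~$2$ exactly at the multiples of~$n$. Each point of~$E$ lies within $Ce^{-cn}$ of~$E_n$. Taking $n$ to be a large fixed multiple of~$d$ and using Cauchy's estimate for~$\nabla q$, we infer that
\[
\sup_\BB|q|\leq2e^{Cd}\max_{E_n}|q|\,.
\]
Set $m:=(d+1)(d+2)/2$, and choose $x_1,\dots,x_m\in E_n$ maximizing the modulus of the Vandermonde determinant of degree~$d$, which is then nonzero. The associated Lagrange polynomials~$l_i$ are bounded by~$1$ on~$E_n$, so
\[
l_i(x_{i'})=\de_{ii'}\,,\qquad \sup_\BB|l_i|\leq2e^{Cd}\,.
\]
The points $x_i$ lie on distinct periodic orbits. We write $\mu_i$ for the corresponding invariants.

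Let $U_2$ and $U_1$ be disjoint compact neighborhoods of the set of points of~$\La_F$ with symbol~$2$ at position zero and of the rest of~$\La_F$, respectively. Take a real polynomial~$\chi$ with $\chi\geq1$ on~$U_2$ and $|\chi|\leq\frac12$ on~$U_1$. Let $q_i$ be the quadratic form whose Hamiltonian flow is $\operatorname{diag}(e^t,e^{-t})$ in the splitting $E^u\oplus E^s$ at~$x_i$; these forms are uniformly bounded. Define
\[
H_i(y):=q_i(y-x_i)\,l_i(y)^3\,\Big(\frac{\chi(y)}{\chi(x_i)}\Big)^{kd}\,\frac{1-y_1^2-y_2^2}{1-|x_i|^2}\,.
\]
If the integer~$k$ is fixed large enough, then for all large~$d$
\[
\|H_i\|_{C^3(U_1)}\leq e^{-3d}\,,\qquad \sup_\BB|H_i|\leq e^{C_1d}\,.
\]
The $2$-jet of~$H_i$ is $q_i$ at~$x_i$, and it vanishes at $x_{i'}$ for $i'\neq i$.

Let $\si:=e^{-(C_1+2)d}$. For $s\in[0,\si]^m$, let $\Psi_s$ be the time-one map of $\sum_is_iH_i$, and set $F_s:=\Psi_s\circ F$. The Hamiltonian vanishes on $\pd\DD$ and is bounded by $me^{-2d}$ on~$\BB$. Hence $F_s$ belongs to~$\cX$ and lies within $e^{-d}$ of~$F$.

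Near~$\La_F$, we compare $F_s$ with the map $\widetilde F_s$ that equals $F_s$ on $F^{-1}(U_2)$ and $F$ on $F^{-1}(U_1)$. The $F$-orbit of~$x_i$ is also an orbit of $\widetilde F_s$, because it meets~$U_2$ only at~$x_i$, which is fixed by~$\Psi_s$. Moreover, $D\Psi_s(x_i)=\operatorname{diag}(e^{s_i},e^{-s_i})$, so $\mu_i(\widetilde F_s)=\mu_i(F)+s_i$. As $\|F_s-\widetilde F_s\|_{C^1}\leq Cm\si e^{-3d}$ near~$\La_F$, the estimate~\eqref{Lip} gives
\[
|\mu_i(F_s)-\mu_i(F)-s_i|\leq Cnm\,\si e^{-3d}\leq\tfrac14\si e^{-d}\,.
\]
Finally, let $s$ range over $[0,\si]^m\cap\si e^{-d}\ZZ^m$. This yields at least $e^{dm}\geq e^{d^3/2}$ maps whose invariants are $\frac12\si e^{-d}$-separated.
\end{proof}

\subsection{Entire Beltrami fields are scarce}
We denote by $B_R\subset\RR^3$ the ball of radius~$R$ centered at the origin.

\begin{lemma}\label{L.few}
Fix $R,A>0$ and $\Theta>1$. For small enough~$\eta$, the set of solutions of $\curl u=u$ on~$\RR^3$ with $\|u\|_{L^2(B_{\Theta(R+1)})}\leq A$ can be covered by at most
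\[
\exp\frac{4\log^3(1/\eta)}{\log^2\Theta}
\]
balls of radius~$\eta$ in $C^3(B_R)$.
\end{lemma}

\begin{proof}
The components of~$u$ solve $\Delta f+f=0$. They can therefore be expanded in the products of spherical Bessel functions and spherical harmonics $j_l(|x|)Y_{lm}(x/|x|)$, which are orthogonal on every centered ball. As $l\to\infty$, $j_l(t)=(1+o(1))\,t^l/(2l+1)!!$ uniformly on bounded intervals. Consequently, the part of the expansion with $l>l_0$ has norm at most $C\Theta^{-l_0}$ in $L^2(B_{R+1})$, and hence in $C^3(B_R)$ by interior estimates. This is less than $\eta/2$ for some $l_0=\log(1/\eta)/\log\Theta+O(1)$.

The remaining part lies in the $L^2(B_{R+1})$-ball of radius~$A$ of a space of dimension $3(l_0+1)^2$. On this space the $C^3(B_R)$ norm is controlled by the $L^2(B_{R+1})$ norm, uniformly in~$l_0$. It can thus be covered by $(C/\eta)^{3(l_0+1)^2}$ balls of radius $\eta/2$ in $C^3(B_R)$.
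\end{proof}

\subsection{Proof of Theorem~\ref{T.no}}
Let $\cS\subset\cX$ be the set of realized maps. For each $F\in\cS$ choose a field $u_F$, an embedding $h_F$ and a time function $t_F$ that realize it. We regard $(F,u_F,h_F,t_F)$ as a point of the separable metric space
\[
C^2(\DD)\times C^\infty(\RR^3)\times C^1(\DD)\times C^0(\DD)\,.
\]
We claim that each such point has a neighborhood, and constants $R$ and~$C_0$, such that
\begin{equation}\label{Lipu}
|\mu_w(F)-\mu_w(F')|\leq C_0|w|\,\|u_F-u_{F'}\|_{C^3(B_R)}
\end{equation}
for all words~$w$, whenever the data of $F$ and~$F'$ lie in that neighborhood.

To see this, call the point $(F_*,u_*,h_*,t_*)$, and take a smooth disk~$\Sigma$ that is $C^1$-close to $h_*(\DD)$. Sliding for a short time along the trajectories of~$u_*$ conjugates $F_*$, near its horseshoe, to a smooth Poincar\'e map $P_{u_*}$ of~$\Sigma$. The conjugacy is~$C^1$, so the image~$\La$ of the horseshoe is hyperbolic. Let $B_R$ contain the orbit segments involved. For $u$ near~$u_*$, this Poincar\'e map has a continuation~$P_u$ on a fixed neighborhood of~$\La$, and $u\mapsto P_u$ is continuous into~$C^2$ and Lipschitz from $C^3(B_R)$ to~$C^1$. If the data of~$F$ are close to those of~$F_*$, the same sliding conjugates~$F$, near~$\La_F$, to~$P_{u_F}$. It takes the periodic orbit with itinerary~$w$ to an orbit that shadows the corresponding orbit in~$\La$, uniformly in~$w$, and which is therefore its continuation. Now~\eqref{Lipu} follows from~\eqref{Lip}.

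Suppose that $\cS$ is not meager. Countably many of the above neighborhoods cover the data. Hence there is a nonmeager subset of~$\cS$ on which~\eqref{Lipu} holds with fixed $R$ and~$C_0$, and on which the integer $j(F)$ of Lemma~\ref{L.many} takes a fixed value~$j$. Choose $\Theta$ with $\log^2\Theta>8(j+1)^3$. Passing to a smaller nonmeager set~$\cS'$, we can also assume that $\|u_F\|_{L^2(B_{\Theta(R+1)})}\leq A$ for a fixed~$A$.

The set $\cS'$ is dense in a nonempty open subset of~$\cX$. Apply Lemma~\ref{L.many} at a point of~$\cS'$ in this open set, and approximate the resulting maps by elements of~$\cS'$. For all large~$d$, we obtain $e^{d^3/2}$ elements of~$\cS'$ whose invariants are $\frac12e^{-jd}$-separated. By~\eqref{Lipu}, the distance in $C^3(B_R)$ between any two of the associated fields exceeds $2e^{-(j+1)d}$. Lemma~\ref{L.few}, with $\eta:=e^{-(j+1)d}$, then gives
\[
\frac{d^3}2\leq\frac{4(j+1)^3d^3}{\log^2\Theta}\,,
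\]
which contradicts the choice of~$\Theta$. Thus $\cS$ is meager, and $\cS\neq\cX$ by Baire's theorem.\qed

\section{Ergodic Beltrami fields in a knotted tube}\label{S.erg}

In this section we prove Theorem~\ref{T.erg}. We first construct a model map that is ergodic in a conditionally stable way. We then approximate it by return maps of fields that are exactly tangent to the boundary of a tube.

\subsection{The model map}

\begin{proposition}\label{P.model}
There are $F\in\Diff(\DD)$, interior points $p_1,p_2,p_3$ with $F(p_i)=p_i$ and $DF(p_i)=I$, and $\de_0>0$ with the following property. Let $P$ be a smooth diffeomorphism of~$\DD$ that preserves a smooth area form and satisfies
\[
\|P-F\|_{C^2}<\de_0\,,\qquad P(p_i)=p_i\,,\qquad DP(p_i)=I\,.
\]
Then $P$ is ergodic and has a positive Lyapunov exponent almost everywhere.
\end{proposition}

\begin{proof}
\emph{Construction of~$F$.} The automorphism of $\RR^2/\ZZ^2$ given by $\left(\begin{smallmatrix}5&2\\2&1\end{smallmatrix}\right)$ fixes the four points $q_0,\dots,q_3$ that are fixed by $-I$. In orthonormal coordinates~$\xi$ along its eigendirections, centered at any of these points, it is the time-one map of $\dot\xi=\si(\xi_1,-\xi_2)$ for some $\si>0$. Near $q_1$, $q_2$ and~$q_3$ we replace it by the time-one map of
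\begin{equation}\label{slow}
\dot\xi=\si\,\psi(|\xi|^2)\,(\xi_1,-\xi_2)\,,
\end{equation}
where $\psi$ is smooth and nondecreasing on $(0,\infty)$, equals $t^{1/3}$ near $t=0$, and equals~$1$ outside a small interval. This field is Hamiltonian with respect to $d\xi/\psi$, with Hamiltonian $\si\xi_1\xi_2$. The new map commutes with $-I$, so it descends to the quotient, which is a sphere.

Write $\xi_1+i\xi_2=re^{i\te}$. At the image $p_i$ of~$q_i$, for $i=1,2,3$, we use the chart $Z:=r^{2/3}e^{2i\te}$. In this chart the invariant area form is a constant multiple of the standard one, and the Hamiltonian is $\frac\si2|Z|^2\Imag Z$. The map is therefore smooth and tangent to the identity at~$p_i$. We blow up the image of~$q_0$ to a boundary circle, with coordinates $(\rho,\vartheta):=(r^2/4,2\te)$. There the area form is $d\rho\wedge d\vartheta$ and the Hamiltonian is $2\si\rho\sin\vartheta$, so the map is smooth up to $\rho=0$. We have obtained a smooth area-preserving diffeomorphism of a closed disk, which Moser's theorem identifies with an element $F\in\Diff(\DD)$.

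\emph{A monotone quadratic form.} Let $S$ be the open disk minus the points~$p_i$, and let $m(y)$ be the distance to these points. The forms
\[
Q:=d\xi_1^2-d\xi_2^2\,,\qquad |\cdot|_0^2:=d\xi_1^2+d\xi_2^2
\]
are well defined on~$S$. Along the variational equation of~\eqref{slow},
\[
\frac d{dt}Q(v)=2\si\psi\,|v|_0^2+4\si\psi'\,(\xi\cdot v)^2\geq2\si\psi\,|v|_0^2\,.
\]
In unit time, $|\xi|$ and $|v|_0$ change by bounded factors, and $\psi=|Z|$ near~$p_i$. The same computation with $\psi=1$ applies where the automorphism was not modified. Hence, for some $c>0$,
\[
Q(DF\,v)-Q(v)\geq2c\,m(y)\,|v|_0^2\qquad\text{for all }y\in S,\ v\in T_yS\,.
\]

Let $P$ be as in the statement, so that $P(S)=S$. We claim that
\[
|Q(DP\,v)-Q(DF\,v)|\leq C\de_0\,m(y)\,|v|_0^2\,.
\]
This is clear on compact subsets of~$S$. Near~$p_i$, the coefficients of~$Q$ in the chart~$Z$ are homogeneous of degree one and Lipschitz, and $|v|_0^2$ is comparable to $|Z||v|^2$. Since $|P-F|\leq C\de_0|Z|^2$ and $|DP-DF|\leq C\de_0|Z|$, the difference is at most $C\de_0|Z|^2|v|^2$, as claimed. Near the boundary, set $t:=\log\rho$. Then
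\[
Q=\rho\Real\big[e^{i\vartheta}(dt+i\,d\vartheta)^2\big]\,,\qquad |\cdot|_0^2=\rho\,(dt^2+d\vartheta^2)\,.
\]
As $P$ preserves the boundary, it has the form $(\rho\,a(\rho,\vartheta),b(\rho,\vartheta))$, where $a>0$ and~$b$ are $C\de_0$-close in~$C^1$ to the functions defined by~$F$. The Jacobian matrices of $P$ and~$F$ in the variables $(t,\vartheta)$ are thus bounded and $C\de_0$-close, and the claim follows. For small~$\de_0$ we conclude that
\begin{equation}\label{mono}
Q(DP\,v)-Q(v)\geq c\,m(y)\,|v|_0^2\,.
\end{equation}

\emph{The exponent.} If $Q(v)>0$, then~\eqref{mono} gives
\[
Q(DP^nv)\geq Q(v)\prod_{j=0}^{n-1}\big(1+c\,m(P^jy)\big)\,.
\]
By Birkhoff's theorem, the product grows exponentially for almost every~$y$. Almost every orbit returns infinitely often to a compact subset of~$S$, where $Q(v)\leq C|v|^2$. Hence the upper Lyapunov exponent is positive almost everywhere.

\emph{Ergodicity.} We use Hopf's argument, in the manner of~\cite{BG,KB}. By Pesin theory~\cite{BP}, applied to a smooth extension of~$P$ to a closed surface, almost every point has global stable and unstable curves, and these two families are absolutely continuous. For almost every~$y$, the backward orbit returns infinitely often to a compact subset of~$S$. Then $W^u(y)\subset S$, and any nonzero vector~$v$ tangent to $W^u(y)$ satisfies $Q(DP^{-n}v)\to0$ along a subsequence. By~\eqref{mono}, $Q(v)>0$.

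Let $l(y)\in(0,\infty]$ be the smaller of the lengths $\int\sqrt Q$ of the two branches of $W^u(y)$. By~\eqref{mono}, $l(Py)\geq l(y)$, with strict inequality if $l(y)<\infty$. As $P$ preserves a finite measure, $l=\infty$ almost everywhere. The same reasoning applies to the stable curves, with $-Q$ in place of~$Q$.

Consider a small square in the coordinates~$\xi$ around any point of~$S$. There, the unstable curves are tangent to the image by~$DP$ of the cone $\{Q\geq0\}$, so they are graphs over~$\xi_1$ whose slopes are bounded by a constant smaller than~$1$. Having infinite length, they continue up to the boundary of the square. Likewise, the stable curves are graphs over~$\xi_2$. Therefore, for almost all points near the center, the stable curve of one crosses the unstable curve of any other.

Let $f^\pm$ be the forward and backward Birkhoff averages of a continuous function. They are constant on stable and unstable curves, respectively, and they agree almost everywhere. By absolute continuity, for almost all $y$ and~$y'$ near the center there are points $x\in W^u(y)$ and $x'\in W^u(y')\cap W^s(x)$ at which $f^+=f^-$. Hence $f^-(y)=f^-(y')$. Since $S$ is connected, $f^-$ is constant almost everywhere.
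\end{proof}

\subsection{Harmonic fields in a tube of variable cross section}
Take a smooth curve~$\ga$ of the given knot type that has a periodic frame with $\tau=0$. Such a curve exists because the holonomy of the normal bundle is the rotation by $2\pi$ times the writhe, up to sign, and the writhe takes all real values in each knot type (see~\cite{Fu}). The Euclidean metric is then
\[
B^2d\al^2+\ep^2|dy|^2\,,\qquad B:=1-\ep\,\ka\cdot y\,.
\]

Let $\Omega:=\{(\al,y):y\in D_\al\}$, where $D_\al$ is the image of~$\DD$ under a smooth $\ell$-periodic family of embeddings into~$\RR^2$. It defines a solid torus $\Omega_\ep\subset\RR^3$. Let $\nabla_{\RR^3}\vp$ be the harmonic field of~$\Omega_\ep$, where $\vp-\al$ is single-valued and $\vp$ solves the Laplace equation with zero Neumann data.

\begin{lemma}\label{L.harm}
Let $p$ be a smooth function on~$\Omega$, harmonic in~$y$, such that the field $\pd_\al+\nabla p\cdot\pd_y$ is tangent to $\pd\Omega$. Then the trajectories of the harmonic field of~$\Omega_\ep$ satisfy
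\[
\dot\al=1+\cO(\ep)\,,\qquad \dot y=\nabla p+\cO(\ep)
\]
up to the boundary. The errors are uniform over compact smooth families of pairs $(\Omega,p)$.
\end{lemma}

\begin{proof}
For every smooth function~$\zeta$ on~$\Omega$,
\[
\int_\Omega\big(B^{-1}\pd_\al\vp\,\pd_\al\zeta+\ep^{-2}B\,\nabla\vp\cdot\nabla\zeta\big)=0\,,\qquad \int_\Omega\big(\pd_\al\zeta+\nabla p\cdot\nabla\zeta\big)=0\,,
\]
where the integrals are taken with respect to $d\al\,dy$. Write $\vp=\al+\ep^2p+\chi$, subtract these identities and pull back to $\es\times\DD$. With $\nabla$ now denoting the gradient on~$\DD$, we get
\begin{equation}\label{weak}
\int\Big[a\,\pd_\al\chi\,\pd_\al\zeta+b\cdot(\pd_\al\chi\,\nabla\zeta+\pd_\al\zeta\,\nabla\chi)+\frac{A\nabla\chi\cdot\nabla\zeta}{\ep^2}\Big]=\ep\int(f_0\,\pd_\al\zeta+f\cdot\nabla\zeta)\,.
\end{equation}
The coefficients $a$, $b$, $A$, $f_0$, $f$ are $\cO(1)$, and the function~$a$ and the symmetric matrix~$A$ are uniformly positive. For small~$\ep$, the left hand side is uniformly bounded and coercive for the seminorm $\|\pd_\al\chi\|_{L^2}+\ep^{-1}\|\nabla\chi\|_{L^2}$, and its derivatives in~$\al$ are uniformly bounded for this seminorm. Differentiating~\eqref{weak} $j$~times in~$\al$ and testing with $\pd_\al^j\chi$, we find by induction on~$j$ that this seminorm of $\pd_\al^j\chi$ is at most $C_j\ep$. In particular, if $\|\cdot\|_k$ is the norm of $L^2(\es,H^k(\DD))$, the estimates
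\begin{equation}\label{ind}
\|\pd_\al^{j+1}\chi\|_k+\|\pd_\al^j\nabla\chi\|_k\leq C_{jk}\,\ep\qquad\text{for all }j\geq0
\end{equation}
hold for $k=0$.

For each fixed~$\al$, Equation~\eqref{weak} is a uniformly elliptic Neumann problem on the disk:
\[
\int_\DD A\nabla\chi\cdot\nabla\zeta=\ep^2\int_\DD(g\cdot\nabla\zeta+g_0\,\zeta)\,,
\]
where
\[
g:=\ep f-b\,\pd_\al\chi\,,\qquad g_0:=\pd_\al(a\,\pd_\al\chi+b\cdot\nabla\chi-\ep f_0)\,.
\]
Assume~\eqref{ind} for some~$k$. Then $\|\pd_\al^{j+1}\chi\|_{k+1}\leq C\ep$ for all~$j$, so $\|\pd_\al^jg\|_{k+1}+\|\pd_\al^jg_0\|_k\leq C\ep$. Elliptic estimates on the disk and induction on~$j$ give
\[
\|\pd_\al^j\nabla\chi\|_{k+1}\leq C\ep^3\,.
\]
Hence~\eqref{ind} and this bound hold for all~$k$. By the Sobolev embedding, $\pd_\al\chi=\cO(\ep)$ and $\nabla\chi=\cO(\ep^3)$, and the same is true in the original coordinates. The lemma follows because $\dot\al=B^{-2}\pd_\al\vp$ and $\dot y=\ep^{-2}\nabla\vp$.
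\end{proof}

To pass from harmonic fields to Beltrami fields we use the following observation.

\begin{lemma}\label{L.cont}
Let $E_0:\es\times\DD\to\RR^3$ be a smooth embedding. For smooth embeddings~$E$ close to~$E_0$ and $\la$ close to~$0$, there is a unique divergence-free solution of $\curl u=\la u$ in the image of~$E$ that is tangent to the boundary and has unit flux across a meridian disk. Its pullback depends continuously on $(E,\la)$ in the $C^3$ norm.
\end{lemma}

\begin{proof}
Let $\cZ^j$ be the space of closed $2$-forms of class~$H^j$ on $\es\times\DD$, and let $\cZ^j_0$ consist of those whose pullback to the boundary vanishes. These spaces do not depend on~$E$. If $*_E$ is the Hodge star of the pulled-back metric, we must invert the operator
\[
\cZ_0^{j+1}\to\cZ^j\times\RR\,,\qquad \varpi\mapsto(d{*_E}\varpi-\la\varpi,\ \text{flux of }\varpi)\,.
\]
For $\la=0$ it is an isomorphism by Hodge theory. Indeed, every closed $2$-form has a primitive, which can be made coclosed and tangent by solving a Neumann problem. The kernel of the first component is spanned by the harmonic field, whose flux is nonzero. The operator depends continuously on $(E,\la)$ in norm, so the lemma follows by taking $j$ large.
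\end{proof}

\subsection{Proof of Theorem~\ref{T.erg}}

\subsubsection*{Step 1: An unfolding of the model}
Let $F$ be the map of Proposition~\ref{P.model}. For a $C^1$ map~$P$, let $\Xi(P)\in\RR^{15}$ collect the vectors $P(p_i)-p_i$ and the entries $(1,1)$, $(1,2)$ and $(2,1)$ of the matrices $DP(p_i)-I$. If $P$ preserves a smooth area form and $\Xi(P)=0$, then $\det DP(p_i)=1$, and hence $DP(p_i)=I$.

Take functions $K_s$ with compact support in the open disk, linear in $s\in\RR^{15}$, whose first and second derivatives at the three points~$p_i$ are the components of~$s$. Let $F_s$ be the composition of~$F$, followed by the time-one map of~$K_s$. Then $\Xi(F_s)=Ns+O(|s|^2)$ for an invertible matrix~$N$. Fix $s_0>0$ so small that, for $|s|\leq s_0$,
\begin{equation}\label{s0}
|s-N^{-1}\Xi(F_s)|\leq\frac{s_0}2\,,\qquad \|F_s-F\|_{C^2}\leq\frac{\de_0}2\,.
\end{equation}
As in Section~\ref{S.proof}, $F_s$ is the restriction to~$\DD$ of the time-$\ell/2$ map of a Hamiltonian $H^s$ whose flow preserves~$\DD$. We can take $H^s$ affine in~$s$ and supported in $(0,\ell/2)\times\DD_2$.

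\subsubsection*{Step 2: The domains}
Let $p^s$ and $\phi^s_\al$ be given by Proposition~\ref{P.control}, with $L=0$, $r=6$ and a small~$\de$. For $0\leq\al\leq\ell/2$ set $D^s_\al:=\phi^s_\al(\DD)$. This domain has area~$\pi$ and is bounded by a radial graph $|y|=R^s(\al,\te)$, with $R^s(\al,\cdot)$ within $C\de$ of~$1$ in~$C^6$. To close the tube, for $\ell/2\leq\al\leq\ell$ we define $D^s_\al$ by
\[
R^s(\al,\te)^2:=1+\beta(\al)\,\big(R^s(\ell/2,\te)^2-1\big)\,,
\]
where $\beta$ is a fixed cutoff that equals~$1$ near $\ell/2$ and $0$ near~$\ell$. The area is still~$\pi$, so the normal velocity of $\pd D^s_\al$ has zero mean. On this second interval we redefine $p^s(\al,\cdot)$ as the harmonic function on $D^s_\al$ that vanishes at the origin and has this velocity as Neumann datum.

The resulting function is smooth, because it vanishes near $\al=0$ and $\al=\ell/2$, and it satisfies the hypotheses of Lemma~\ref{L.harm}. By the Schauder estimates, $\|p^s(\al,\cdot)\|_{C^4}\leq C\de$ on the second interval, with $C$ independent of the oscillations of~$p^s$ on the first one. The return map of $dy/d\al=\nabla p^s$ is therefore a diffeomorphism of $D^s_0=\DD$ that lies within $C\de$ of~$F_s$ in~$C^2$. Radial stretching parametrizes the domains $D^s_\al$ by~$\DD$, smoothly in $(s,\al)$ and by the identity at $\al=0$.

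\subsubsection*{Step 3: Conclusion}
Having fixed~$\de$, choose $\ep$ small. By Lemma~\ref{L.harm}, the return maps of the harmonic fields of the tubes $\Omega^s_\ep$ are also within $C\de$ of~$F_s$ in~$C^2$. Next, approximate the parametrizations of these tubes by a continuous family of analytic embeddings of $\es\times\DD$, and take a small $\la'\neq0$ with the same sign as~$\la$. Lemma~\ref{L.cont} and the compactness of the parameter ball provide nonvanishing fields with eigenvalue~$\la'$, tangent to the boundaries. Their return maps $P^s:\DD\to\DD$ preserve the flux forms, depend continuously on~$s$ in~$C^2$, and satisfy $\|P^s-F_s\|_{C^2}\leq C\de$.

If $\de$ is small, \eqref{s0} shows that the map $s\mapsto s-N^{-1}\Xi(P^s)$ takes the ball $\{|s|\leq s_0\}$ into itself. By Brouwer's theorem, $\Xi(P^s)=0$ for some~$s$. Proposition~\ref{P.model} applies to this return map. The corresponding flow is then ergodic and has a positive Lyapunov exponent almost everywhere. A dilation turns $\la'$ into~$\la$, and the theorem follows.\qed

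\section{The flat torus}\label{S.torus}

Enciso, Peralta-Salas and Torres de Lizaur~\cite[Theorem 2.1]{EPT} proved that, if $\curl u=u$ on~$\RR^3$, then for large odd~$J$ there are solutions of $\curl U=JU$ on $\TT^3:=(\RR/2\pi\ZZ)^3$ such that $U(\cdot/J)$ approximates~$u$ in any $C^k$ norm on any given ball. In Section~\ref{S.proof} we only used the estimates of Step~2, which are stable under such approximations. We therefore obtain the following.

\begin{corollary}
For toroidal domains contained in a ball of~$\TT^3$, the conclusions of Theorem~\ref{T.main} and Corollary~\ref{C.main}, other than the decay, hold for Beltrami fields on~$\TT^3$ whose eigenvalue is any large enough odd integer.
\end{corollary}

\begin{thebibliography}{99}

\bibitem{AL} E. Anders\'en, L. Lempert, On the group of holomorphic automorphisms of~$\CC^n$, Invent. Math. 110 (1992) 371--388.

\bibitem{Ar65} V.I. Arnold, Sur la topologie des \'ecoulements stationnaires des fluides parfaits, C. R. Acad. Sci. Paris 261 (1965) 17--20.

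\bibitem{Ar66} V.I. Arnold, Sur la g\'eom\'etrie diff\'erentielle des groupes de Lie de dimension infinie et ses applications \`a l'hydrodynamique des fluides parfaits, Ann. Inst. Fourier 16 (1966) 319--361.

\bibitem{BP} L. Barreira, Ya. Pesin, \emph{Nonuniform hyperbolicity}, Cambridge University Press, 2007.

\bibitem{BFP} P. Berger, A. Florio, D. Peralta-Salas, Steady Euler flows on~$\RR^3$ with wild and universal dynamics, Comm. Math. Phys. 401 (2023); arXiv:2202.02848.

\bibitem{BT} P. Berger, D. Turaev, On Herman's positive entropy conjecture, Adv. Math. 349 (2019) 1234--1288.

\bibitem{BG} K. Burns, M. Gerber, Continuous invariant cone families and ergodicity of flows in dimension three, Ergodic Theory Dynam. Systems 9 (1989) 19--25.

\bibitem{CMPP} R. Cardona, E. Miranda, D. Peralta-Salas, F. Presas, Constructing Turing complete Euler flows in dimension~3, Proc. Natl. Acad. Sci. USA 118 (2021); arXiv:2012.12828.

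\bibitem{ELP} A. Enciso, A. Luque, D. Peralta-Salas, Beltrami fields with hyperbolic periodic orbits enclosed by knotted invariant tori, Adv. Math. 373 (2020); arXiv:1909.07448.

\bibitem{Annals} A. Enciso, D. Peralta-Salas, Knots and links in steady solutions of the Euler equation, Ann. of Math. 175 (2012) 345--367.

\bibitem{Acta} A. Enciso, D. Peralta-Salas, Existence of knotted vortex tubes in steady Euler flows, Acta Math. 214 (2015) 61--134.

\bibitem{EPR} A. Enciso, D. Peralta-Salas, \'A. Romaniega, Beltrami fields exhibit knots and chaos almost surely, Forum Math. Sigma 11 (2023); arXiv:2006.15033.

\bibitem{EPT} A. Enciso, D. Peralta-Salas, F. Torres de Lizaur, Knotted structures in high-energy Beltrami fields on the torus and the sphere, Ann. Sci. \'Ec. Norm. Sup\'er. 50 (2017) 995--1016.

\bibitem{Fu} F.B. Fuller, The writhing number of a space curve, Proc. Natl. Acad. Sci. USA 68 (1971) 815--819.

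\bibitem{Ge} M. Gerber, Conditional stability and real analytic pseudo-Anosov maps, Mem. Amer. Math. Soc. 54 (1985), no.~321.

\bibitem{GH} O. Glass, T. Horsin, Approximate Lagrangian controllability for the 2-D Euler equation. Application to the control of the shape of vortex patches, J. Math. Pures Appl. 93 (2010) 61--90.

\bibitem{He} M.R. Herman, \emph{Sur les courbes invariantes par les diff\'eomorphismes de l'anneau}, Vol.~1, Ast\'erisque 103--104 (1983).

\bibitem{Ka} A. Katok, Bernoulli diffeomorphisms on surfaces, Ann. of Math. 110 (1979) 529--547.

\bibitem{KB} A. Katok, K. Burns, Infinitesimal Lyapunov functions, invariant cone families and stochastic properties of smooth dynamical systems, Ergodic Theory Dynam. Systems 14 (1994) 757--785.

\bibitem{KH} A. Katok, B. Hasselblatt, \emph{Introduction to the modern theory of dynamical systems}, Cambridge University Press, 1995.

\bibitem{Kl} M. Klimek, \emph{Pluripotential theory}, Oxford University Press, 1991.

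\bibitem{KT} A.N. Kolmogorov, V.M. Tikhomirov, $\ep$-entropy and $\ep$-capacity of sets in function spaces, Uspekhi Mat. Nauk 14 (1959) 3--86.

\bibitem{KJ} J. Kurzweil, J. Jarn\'ik, Limit processes in ordinary differential equations, Z. Angew. Math. Phys. 38 (1987) 241--256.

\bibitem{LL} J. Lewowicz, E. Lima de S\'a, Analytic models of pseudo-Anosov maps, Ergodic Theory Dynam. Systems 6 (1986) 385--392.

\bibitem{Mo62} J. Moser, On invariant curves of area-preserving mappings of an annulus, Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. II (1962) 1--20.

\bibitem{Mo65} J. Moser, On the volume elements on a manifold, Trans. Amer. Math. Soc. 120 (1965) 286--294.

\bibitem{Po} J. P\"oschel, Integrability of Hamiltonian systems on Cantor sets, Comm. Pure Appl. Math. 35 (1982) 653--696.

\bibitem{Ro} R. Roussel, Shape differentiation for Poincar\'e maps of harmonic fields in toroidal domains, arXiv:2406.08178.

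\bibitem{Sm} S. Smale, Diffeomorphisms of the 2-sphere, Proc. Amer. Math. Soc. 10 (1959) 621--626.

\bibitem{Tu} D. Turaev, Polynomial approximations of symplectic dynamics and richness of chaos in non-hyperbolic area-preserving maps, Nonlinearity 16 (2003) 123--135.

\end{thebibliography}

\end{document}
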